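\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Stable rank of full corners via completable rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P.~Ara and K.~R.~Goodearl proved that $\sr(A)\le\sr(pAp)$ whenever $p$ is an idempotent in a unital ring $A$ with $ApA=A$. (Here $\sr$ is the Bass stable rank.) We give a short proof, starting from the definition of stable rank. A unimodular row is lifted down a finite chain of right ideals, and each step takes four block column operations. The argument needs no skew corners and no results on the stable rank of matrix rings. For an arbitrary idempotent $p$, it shows that $\sr(ApA)\le\sr(pAp)$.
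\end{abstract}

\maketitle

\section*{Introduction}

The stable rank $\sr(A)$ of a ring $A$ originates in the work of Bass \cite{Bass}. Vaserstein \cite{Va} determined how it changes on passing to a matrix ring, and his formula shows that $\sr(M_k(A))\le\sr(A)$. This is an instance of the inequality
\[
\sr(A)\le\sr(pAp)\qquad\text{for idempotents $p\in A$ with $ApA=A$.}
\]
For projections in C*-algebras, Blackadar conjectured the inequality in \cite{Bl1} and proved it in \cite{Bl2}. He worked with topological stable rank, which in that setting equals the Bass stable rank \cite{HV}. Ara and Goodearl then proved it for all unital rings \cite[Theorem 7]{AG}, and used it to compare the stable ranks of Morita equivalent rings.

The proof in \cite{AG} goes through an auxiliary notion of stable rank one for skew corners $pAq$. One lemma translates the condition $\sr(A)\le n$ into that language. Three more allow one to pass to equivalent idempotents, to enlarge $q$, and to remove a common summand from $p$ and $q$. A block matrix reduction then doubles $p$. It is repeated, in larger and larger matrix rings, until the resulting idempotent dominates a copy of $1_A$, and finally the excess is removed. We know of no other proof for general rings. There is an analog for elements of commutative monoids \cite[Lemma 4.3]{AGNOPP}, which covers exchange rings, but in general the monoid of projective modules gives only a lower bound for the stable rank of a ring.

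Here we prove the inequality (Theorem \ref{main}) by operating directly on the row to be reduced. To reduce a unimodular row $(a,b)$, where $a\in A^n$, is to find a unimodular row congruent to $a$ modulo $bA$. Modulo $A$ this is trivial, and fullness provides a chain of right ideals from $A$ down to $bA$ in which each step drops one generator lying in $Ap$. We descend this chain, using the stable rank of $pAp$ once at each step. The descent can be continued because every row that we produce is the first row of an invertible matrix of a certain shape, and all such rows are reducible (Lemma \ref{reduce}). The same argument bounds the stable rank of the ideal $ApA$ when $p$ is not full (Theorem \ref{ideal}).

No outside result is used in the proofs, but the ingredients have precedents. Lemma \ref{swap} is the kind of calculation that underlies Vaserstein's left--right symmetry theorem \cite{Va}. It rests on a row version of the fact that $s+y-sty$ is a unit if and only if $s+y-yts$ is, which is due to Menal and Moncasi \cite[p.~296]{MM}; see also Khurana and Lam \cite[Lemma 3.2]{KL}. Lemma \ref{reduce} is a matrix variant of Warfield's $n$-substitution property \cite[Section 1]{Wa} for the module $pA$. Column operations are of course standard, and appear in \cite[Observation 5]{AG}. Our contribution is the descent in Proposition \ref{descent}, together with the choice of rows that makes it work.

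\section*{Stable rank and completable rows}

Let $A$ be a unital ring. We write $A^n$ and ${}^nA$ for the sets of rows and columns of length $n$ over $A$, and $I$ for the $n\times n$ identity matrix. The right ideal generated by the entries of a row $c$ is denoted $\langle c\rangle$; it contains $cx$ for every column $x$. Congruences between rows are read entrywise.

\begin{definition}
A row $c$ is \emph{right unimodular} if $\langle c\rangle=A$, that is, if $cz=1$ for some column $z$. For $a\in A^n$ and $b\in A$, the row $(a,b)$ is \emph{reducible} if $a+br$ is right unimodular for some $r\in A^n$. The \emph{stable rank} $\sr(A)$ is the infimum of the positive integers $n$ for which all right unimodular rows in $A^{n+1}$ are reducible.
\end{definition}

The hypothesis on the corner ring will enter only through the following lemma.

\begin{lemma}\label{swap}
Let $B$ be a unital ring with $\sr(B)=n<\infty$. For any $s\in B^n$ and $t\in{}^nB$, there exists $y\in B^n$ such that the row $d=s+y-yts$ is right unimodular.
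\end{lemma}

\begin{proof}
The row $(s,1-st)$ is right unimodular, so $(s+y-sty)z=1$ for some $y\in B^n$ and $z\in{}^nB$. Writing $d=y+(1-yt)s$, we find that
\[
d(I-ty)z=(1-yt)(y+s-sty)z=1-yt.
\]
Thus $\langle d\rangle$ contains $1-yt$. It therefore contains $dt-(1-yt)st=yt$ as well, and so it contains $1$.
\end{proof}

We next single out the rows to be used in the descent.

\begin{definition}
Given an idempotent $p\in A$ and a positive integer $n$, put
\[
e=\diag(1,\dots,1,p)\in M_{n+1}(A),
\]
and let $G$ be the group of units of the ring $eM_{n+1}(A)e$. A row $(c,u)$, where $c\in A^n$ and $u\in A$, is \emph{$p$-completable} if it is the first row of a matrix in $G$.
\end{definition}

For instance, $(1,0,\dots,0)$ is $p$-completable, being the first row of $e$. Note that in any matrix of $G$, the last column has entries in $Ap$ and the last row has entries in $pA$. In particular, $u=up$ whenever $(c,u)$ is $p$-completable.

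\begin{observation}\label{moves}
If $(c,u)$ is $p$-completable, then so are
\begin{enumerate}
\item $(c+ur,\,u)$, for any $r\in A^n$;
\item $(c,\,u+cxv)$, for any $x\in{}^nA$ and $v\in Ap$.
\end{enumerate}
Indeed, these rows result from multiplying $(c,u)$ on the right by
\[
\begin{bmatrix} I&0\\ pr&p\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix} I&xv\\ 0&p\end{bmatrix}.
\]
Both matrices lie in $G$, their inverses being obtained by changing the sign of the off-diagonal block.
\end{observation}

\begin{lemma}\label{reduce}
Let $p\in A$ be an idempotent with $\sr(pAp)=n<\infty$. Then every $p$-completable row $(c,u)\in A^{n+1}$ is reducible.
\end{lemma}

\begin{proof}
Choose $g\in G$ with first row $(c,u)$. Let $\begin{bmatrix}T&t\end{bmatrix}$ consist of the last $n$ rows of $g$, multiplied on the left by $p$, and let $\left[\begin{smallmatrix}S\\ s\end{smallmatrix}\right]$ consist of the last $n$ columns of $g^{-1}$, multiplied on the right by $p$. Here $S,T\in M_n(A)$, while the row $s$ and the column $t$ have entries in $pAp$. From $gg^{-1}=e$ we see that $(c,u)$ is right unimodular and that
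\[
cS+us=0,\qquad TS+ts=pI.
\]
Lemma \ref{swap} gives a row $y$ and a column $z$ over $pAp$ such that $(s+y-yts)z=p$. Set $w=c-uyT$. Then
\[
wSz=\bigl(-us-uy(pI-ts)\bigr)z=-u(s+y-yts)z=-u.
\]
Hence $\langle w\rangle$ contains $u$, and with it the entries of $c=w+uyT$. Therefore $\langle w\rangle=A$.
\end{proof}

\section*{The main results}

We now carry out the descent. It does not require $p$ to be full, provided that the given row is trivial modulo $ApA$.

\begin{proposition}\label{descent}
Let $p\in A$ be an idempotent with $\sr(pAp)=n<\infty$, and let $(a,b)\in A^{n+1}$ be right unimodular. If $a\equiv(1,0,\dots,0)$ modulo $ApA$, then $(a,b)$ is reducible.
\end{proposition}

\begin{proof}
Choose $x\in{}^nA$ with $1-ax\in bA$. Choose also $u_1,\dots,u_m\in Ap$ such that $a\equiv(1,0,\dots,0)$ modulo $u_1A+\dots+u_mA$, and set
\[
J_k=bA+u_1A+\dots+u_kA\qquad(0\le k\le m).
\]
We claim that for each $k$ \emph{there is a $p$-completable row $(w,v)$ such that $w$ is right unimodular and $w\equiv a$ modulo $J_k$}. Since $J_0=bA$, the case $k=0$ will prove the proposition.

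For $k=m$, take $(w,v)=(1,0,\dots,0)$. Now suppose that $(w,v)$ has been found for some $k\ge1$, and choose $z\in{}^nA$ with $wz=1$. Since $J_k=J_{k-1}+u_kA$, there exists $r\in A^n$ such that the row $c=w+u_kr$ is congruent to $a$ modulo $J_{k-1}$. Then $1-cx=(1-ax)+(a-c)x$ lies in $J_{k-1}$, and hence so does $v'=(1-cx)u_k$.

As $u_k=v+wz(u_k-v)$ and $v'=u_k-cxu_k$, the operations of Observation \ref{moves} give
\[
(w,v)\ \xrightarrow{\ (2)\ }\ (w,u_k)\ \xrightarrow{\ (1)\ }\ (c,u_k)\ \xrightarrow{\ (2)\ }\ (c,v').
\]
Thus $(c,v')$ is $p$-completable. By Lemma \ref{reduce}, there exists $r'\in A^n$ such that $w'=c+v'r'$ is right unimodular. The row $(w',v')$ is $p$-completable by operation (1), and $w'\equiv c\equiv a$ modulo $J_{k-1}$. This establishes the claim for $k-1$.
\end{proof}

\begin{theorem}[Ara--Goodearl]\label{main}
Let $p\in A$ be an idempotent such that $ApA=A$. Then $\sr(A)\le\sr(pAp)$.
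\end{theorem}

\begin{proof}
There is nothing to prove unless $n=\sr(pAp)$ is finite. The congruence condition in Proposition \ref{descent} is vacuous because $ApA=A$, so every right unimodular row in $A^{n+1}$ is reducible.
\end{proof}

We finish by recording what the proposition says about other idempotents. Following Vaserstein \cite{Va}, the stable rank $\sr(J)$ of an ideal $J$ of $A$ is the infimum of the positive integers $n$ with the following property: whenever $(a,b)\in A^{n+1}$ is right unimodular and congruent to $(1,0,\dots,0)$ modulo $J$, there is a row $r$ with entries in $J$ such that $a+br$ is right unimodular.

\begin{theorem}\label{ideal}
For every idempotent $p\in A$, we have $\sr(ApA)\le\sr(pAp)$.
\end{theorem}

\begin{proof}
Suppose that $n=\sr(pAp)$ is finite, and let $(a,b)$ be a row as above, with $J=ApA$. Write $ax+bx'=1$ with $x\in{}^nA$ and $x'\in A$, and put $\beta=bx'\in J$. Since $ax(1+\beta)+\beta^2=1$, Proposition \ref{descent} applies to $(a,\beta^2)$. Hence, for some $r\in A^n$, the row $a+\beta^2r=a+b(x'\beta r)$ is right unimodular. The entries of $x'\beta r$ lie in $J$, as required.
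\end{proof}

\begin{thebibliography}{10}

\bibitem{AG}
P.~Ara and K.~R.~Goodearl, \emph{Stable rank of corner rings}, Proc. Amer. Math. Soc. \textbf{133} (2005), 379--386; arXiv:math/0309116.

\bibitem{AGNOPP}
P.~Ara, K.~R.~Goodearl, P.~P.~Nielsen, K.~C.~O'Meara, E.~Pardo, and F.~Perera, \emph{Levels of cancellation for monoids and modules}, arXiv:2409.06880.

\bibitem{Bass}
H.~Bass, \emph{K-theory and stable algebra}, Publ. Math. IH\'ES \textbf{22} (1964), 5--60.

\bibitem{Bl1}
B.~Blackadar, \emph{A stable cancellation theorem for simple C*-algebras}, Proc. London Math. Soc. (3) \textbf{47} (1983), 303--305.

\bibitem{Bl2}
B.~Blackadar, \emph{The stable rank of full corners in C*-algebras}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2945--2950.

\bibitem{HV}
R.~H.~Herman and L.~N.~Vaserstein, \emph{The stable range of C*-algebras}, Invent. Math. \textbf{77} (1984), 553--555.

\bibitem{KL}
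D.~Khurana and T.~Y.~Lam, \emph{Ring elements of stable range one}, arXiv:2404.13251.

\bibitem{MM}
P.~Menal and J.~Moncasi, \emph{$K_1$ of von Neumann regular rings}, J. Pure Appl. Algebra \textbf{33} (1984), 295--312.

\bibitem{Va}
L.~N.~Vaserstein, \emph{Stable rank of rings and dimensionality of topological spaces}, Funct. Anal. Appl. \textbf{5} (1971), 102--110.

\bibitem{Wa}
R.~B.~Warfield, Jr., \emph{Cancellation of modules and groups and stable range of endomorphism rings}, Pacific J. Math. \textbf{91} (1980), 457--485.

\end{thebibliography}

\end{document}
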